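# Pre-Calabi–Yau algebras from Rota–Baxter operators along a subalgebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qin and Wang construct pre-Calabi–Yau structures from cyclic homotopy Rota–Baxter operators of weight zero on a dg algebra that acts strictly on another dg algebra. We extend their theorem to $A_\infty$-algebras and $A_\infty$-actions, to operators of any weight, and to a Leibniz rule that holds only up to homotopy. The result holds in every Calabi–Yau dimension, with no finiteness assumption. We also prove a converse: every pre-Calabi–Yau structure arises in this way. Finally, we exhibit a homotopy double Poisson algebra, produced by homotopy Rota–Baxter operators, that is not quasi-isomorphic to any dg double Poisson algebra.

## 1. Introduction

We work over a field $k$ of characteristic $0$, with cohomological grading. Algebras need not be unital, and $V^\vee$ is the graded dual.

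As in [QW], a *$d$-pre-Calabi–Yau* (pre-CY) structure on an $A_\infty$-algebra $B$ is an $A_\infty$-structure on $B\oplus B^\vee[d-1]$ that is cyclic for the evaluation pairing and contains $B$ as a subalgebra. In [KTV] this dimension is called $2-d$.

### Known results

An *interactive pair* $(\mathcal A,B)$ consists of two dg algebras, each a left dg module over the other, with $(b\blacktriangleright a)\rhd b'=b(a\rhd b')$.

**Theorem (Qin–Wang [QW]).** *Let $(\mathcal A,B)$ be a locally finite-dimensional interactive pair. Let $\mathcal T_n:(\mathcal A^\vee)^{\otimes n}\to\mathcal A$ be a cyclic homotopy relative Rota–Baxter operator satisfying*
$$\mathcal T_n(f_1,\dots,f_n)\rhd(bb')=\mathcal T_n(f_1,\dots,f_n\blacktriangleleft b)\rhd b'+(\mathcal T_n(f_1,\dots,f_n)\rhd b)\,b'.\tag{QW}$$
*Then $\mathcal T$ induces a good manageable $0$-pre-CY structure on $B$. It is special if $\mathcal T$ is ultracyclic.*

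"Good manageable" means that the structure is the trivial extension of a dg algebra, together with operations whose arguments alternate between $B$ and $B^\vee$. By "special" we mean symmetry in the consecutive blocks $(b,f)$, which corresponds to skew-symmetry of the double brackets.

The other closest results are the following.

* Good manageable structures correspond to homotopy double Poisson brackets with a strict product and a strict Leibniz rule [IKV, FH1, QW].
* Leray and Vallette [LV] relax all the axioms. Their *homotopy double Poisson gebras* are the pre-CY structures with an input between any two consecutive outputs.
* Double quasi-Poisson algebras are pre-CY [FH2]. The proof is a direct calculation, and its authors ask for a conceptual one. This case is not covered by [QW].
* Xu and Bai [XB] lift the correspondence of [GK], between double Lie brackets on $V$ and skew Rota–Baxter operators on $\operatorname{End}(V)$, to deformation complexes. They work in finite dimension and weight zero.

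### New results

**Definition 1.** An *ambient algebra* of dimension $d$ for $B$ is a cyclic $A_\infty$-algebra
$$X=A\oplus B\oplus A^*\oplus B^*$$
with the following properties.

* Its form has zero kernel, and pairs only $A$ with $A^*$ and $B$ with $B^*$.
* $B^*=B^\vee[d]$, with the evaluation pairing.
* $B$ and $E=A\oplus B$ are $A_\infty$-subalgebras.

It has *weight zero* if $E^*=A^*\oplus B^*$ is a square-zero ideal.

Any inclusion $B\subset E$ of $A_\infty$-algebras, with a linear complement $A$, gives the weight-zero example $E\ltimes E^\vee[d]$. Every other $(d+1)$-pre-CY structure on $E$ also gives an ambient algebra.

Put $L=B\oplus A^*$ and $M=A\oplus B^*$. A *Rota–Baxter operator along $B$* is a cyclic family $T_n:L[1]^{\otimes n}\to M[1]$ of degree $0$ that vanishes on $B[1]^{\otimes n}$ and satisfies the identity (RB) of §3. For $B=0$ in weight zero, this is the cyclic homotopy relative Rota–Baxter operator of [DM, QW]. The components with inputs in $B$ supply the homotopies for the Leibniz rule.

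**Theorem A.** *Every Rota–Baxter operator along $B$, in any ambient algebra of dimension $d$, induces a $d$-pre-CY structure on $B$. It is given explicitly by (3) and (4) below.*

Theorem A contains the Qin–Wang theorem (Corollary 6) and removes its restrictions:

| | [QW] | Theorem A |
|---|---|---|
| acting algebra, base algebra, action | dg | $A_\infty$ |
| Leibniz rule | strict | up to homotopy |
| weight | $0$ | arbitrary |
| dimension and size | $d=0$, locally finite | arbitrary |
| structures obtained | good manageable | all |

Qin and Wang already remark that their finiteness assumptions can be relaxed, so the main gain lies in the other rows. New cases include all $A_\infty$-modules and $A_\infty$-ideals (Corollary 4) and operators of nonzero weight (Corollaries 7 and 8). Weight one gives a conceptual proof that double quasi-Poisson algebras are pre-CY, and extends that theorem to homotopy operators.

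Call a pre-CY structure *framed* if its cyclic structure forms vanish whenever two cyclically adjacent arguments lie in $B^\vee$. For finite-dimensional $B$ and $d=0$, these are the homotopy double Poisson gebras of [LV].

**Theorem B.** *Every $A_\infty$-algebra $B$ has two canonical ambient algebras $X_{\rm cone}$ and $X_{\rm End}$ of weight zero and dimension $d$. The second has $A=\operatorname{End}(B)$. Theorem A gives bijections*

1. *from Rota–Baxter operators along $B$ in $X_{\rm cone}$ to all $d$-pre-CY structures on $B$;*
2. *from Rota–Baxter operators along $B$ in $X_{\rm End}$ to all framed $d$-pre-CY structures on $B$.*

Part 2 extends the correspondences of [GK] and [QW] to all homotopy double Poisson gebras. The last theorem shows that the higher operators cannot be discarded, even up to quasi-isomorphism.

**Theorem C.** *There is a locally finite-dimensional homotopy double Poisson algebra $W$, arising from an ultracyclic Qin–Wang pair, that is not quasi-isomorphic to any dg double Poisson algebra. In fact, $W$ is not quasi-isomorphic to any pre-CY algebra whose operations have a bounded number of outputs.*

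In Theorem C, operations take values in algebraic tensor powers, as in [KTV, LV]. To my knowledge, Theorems A–C are new.

**Sources of the method.** Theorem A is a noncommutative analogue of two facts in derived geometry. Lagrangian intersections are shifted symplectic [PTVV], and the source of a coisotropic map is shifted Poisson [MS]. A related result in [KTV] gives a pre-CY structure on the minimal model of a Lagrangian in a proper Calabi–Yau algebra. Our proof uses the AKSZ construction on an interval [AKSZ] and cyclic homotopy transfer [Ka]; we prove what we need of both. Formula (7) is a stationary-value formula of the kind used by Voronov [Vo].

## 2. Conventions

To handle signs, we evaluate multilinear maps on elements of degree zero.

Let $N$ range over nilpotent graded associative algebras. A *vector* of a graded space $U$ is a homogeneous element of $N\otimes U[1]$. A *point* is a vector of degree $0$. Subscripts such as $z_B$ denote components.

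A *series* $F:U\to V$ of degree $r$ is a family of degree-$r$ maps $F_n:U[1]^{\otimes n}\to V[1]$, for $n\ge1$. Extend these maps to vectors by the Koszul rule, multiplying coefficients in order. For a point $z$ and a vector $v$, put
$$F(z)=\sum_nF_n(z,\dots,z),\qquad DF_z(v)=\sum_{i,j\ge0}F_{i+j+1}(z^{\otimes i},v,z^{\otimes j}).$$
The chain rule holds for composites of series.

Identities between series can be checked on points. Indeed, take $N$ to be a truncated free algebra and $z=\sum\xi_iv_i$. The coefficient of $\xi_1\cdots\xi_n$ in $F(z)$ is then $\pm F_n(v_1,\dots,v_n)$.

An $A_\infty$-structure is a series $Q$ of degree $1$ with $DQ_z(Q(z))=0$. An $A_\infty$-morphism is a series $F$ of degree $0$ with $DF_z(Q(z))=Q'(F(z))$.

A graded symmetric form on $X$ suspends to a degree-zero map $\omega:X[1]^{\otimes2}\to K$, where $K$ is a graded line. On vectors it takes values in $(N/[N,N])\otimes K$, and
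$$\omega(u,v)=-(-1)^{|u||v|}\omega(v,u).$$
A *function* is an expression $H(z)=\sum_{n\ge1}H_n(z,\dots,z)\in(N/[N,N])\otimes K$. By coefficient extraction, functions correspond bijectively to families of cyclically invariant forms $H_n$.

For $U\subset X$, a series $F:U\to X$ is *cyclic* if every $\omega\circ(1\otimes F_n)$ is cyclically invariant on $U[1]^{\otimes(n+1)}$. This is the usual notion, written on suspensions. Equivalently, there is a function $H$, the *potential* of $F$, such that
$$DH_z(u)=\omega(u,F(z))\quad\text{for all points }z,u\text{ of }U.\tag{1}$$
The potential is unique: $H_{n+1}=\frac1{n+1}\,\omega\circ(1\otimes F_n)$. Cyclicity gives
$$\omega(u,DF_z(v))=(-1)^{|u||v|+|F|(|u|+|v|)}\,\omega(v,DF_z(u)).\tag{2}$$

## 3. The main construction

Let $(X,Q,\omega)$ be an ambient algebra, and let $H$ be the potential of $Q$. The *Rota–Baxter identity* for a degree-zero series $T:L\to M$ is
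$$Q(\ell+T\ell)_M=DT_\ell\big(Q(\ell+T\ell)_L\big)\quad\text{for all points }\ell\text{ of }L.\tag{RB}$$
For $B=0$ in weight zero, it reads $Q(Tp)=DT_p(DQ_{Tp}(p))$. This is the suspended form of the identity in [DM, QW].

**Lemma 2.** *A cyclic series $T:L\to M$ of degree $0$ satisfies (RB) if and only if $H(\ell+T\ell)=0$.*

*Proof.* Put $v=Q(\ell+T\ell)$. By (1) and (2), the derivative of $H(\ell+T\ell)$ along a point $u$ of $L$ is
$$\omega(u+DT_\ell u,\,v)=\omega\big(u,\,v_M-DT_\ell(v_L)\big).$$
The pairing between $L$ and $M$ has zero kernel, and a function vanishes exactly when its derivative does. ∎

Let $\Omega=k[t,\mathrm dt]$ be the polynomial de Rham algebra, and put
$$Y=B\oplus\mathrm dt\,B^*\cong B\oplus B^\vee[d-1].$$
The $\Omega$-linear extension of $\omega$ restricts to the evaluation pairing on $Y$. A point of $Y$ is $y=b+\mathrm dt\,\beta$, where $b$ is a point of $B$ and $\beta$ is a vector of $B^*$ of degree $-1$.

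**Theorem A (explicit form).** *Let $T$ be a Rota–Baxter operator along $B$. For each point $y=b+\mathrm dt\,\beta$, there is a unique pair consisting of a polynomial path $z(t)$ of points of $X$ and a point $c$ of $B^*$ such that*
$$\dot z=DQ_z(\beta)+c,\qquad z(0)\in E,\qquad z(1)_M=T(z(1)_L),\qquad\int_0^1z_B=b.\tag{3}$$
*The formula*
$$m(y)=\int_0^1Q(z)_B\;+\;\mathrm dt\,c\tag{4}$$
*defines a cyclic $A_\infty$-structure on $Y$ that restricts to $Q$ on $B$.*

*Proof.* **Step 1: reduction to $T=0$.** The series $\Psi(z)=z+T(z_L)$ has inverse $z\mapsto z-T(z_L)$. Define an $A_\infty$-structure $\tilde Q$ by $D\Psi_z(\tilde Q(z))=Q(\Psi z)$. Explicitly,
$$\tilde Q(z)=Q(\Psi z)-DT_{z_L}\big(Q(\Psi z)_L\big).$$
By (RB), $L$ is a subalgebra for $\tilde Q$. Since $T$ vanishes on $B$, we have $\Psi=\mathrm{id}$ and $\tilde Q=Q$ on $E$.

For a point $u$ and a vector $v$, equation (2) gives
$$\omega(D\Psi\,u,D\Psi\,v)-\omega(u,v)=\omega(u_L,DT\,v_L)+\omega(DT\,u_L,v_L)=0.$$
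Hence $H\circ\Psi$ is a potential for $\tilde Q$, and $\tilde Q$ is cyclic.

The map $D\Psi_z$ is the identity on $M$ and depends only on $z_L$. Differentiating the definition of $\tilde Q$ along $\beta\in M$ therefore gives
$$D\Psi_z\big(D\tilde Q_z(\beta)+c\big)=DQ_{\Psi z}(\beta)+c.$$
Thus $(z,c)$ solves (3) for $(\tilde Q,0)$ exactly when $(\Psi z,c)$ solves it for $(Q,T)$. Also $\tilde Q(z)_B=Q(\Psi z)_B$, so (4) is unchanged.

We may therefore assume that $T=0$. Then $E$ and $L$ are isotropic subalgebras, and $E\cap L=B$.

**Step 2: the path algebra.** Let
$$P=\{\gamma\in\Omega\otimes X:\ \gamma(0)\in E,\ \gamma(1)\in L\},$$
where evaluation sets $\mathrm dt=0$. This is an $A_\infty$-algebra with structure $\mathcal Q=\mathrm d+Q$.

Define $\omega_P$ by applying $\omega$ and then the map $f+\mathrm dt\,g\mapsto\mathrm dt\int_0^1g$. The series $Q$ is cyclic for $\omega_P$ because $\Omega$ is graded commutative. The map $\mathrm d$ is cyclic by integration by parts, since the boundary terms vanish on the isotropic spaces $E$ and $L$. Let $\mathcal H$ be the potential of $\mathcal Q$.

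Let $G\subset P$ be the space of $0$-forms $g$ with $\int_0^1g_B=0$. The boundary conditions say that $g_A(1)=0$, that $g_{A^*}(0)=0$, and that $g_{B^*}(0)=g_{B^*}(1)=0$. Hence $\mathrm d$ is injective on $G$. Its image consists of the $1$-forms whose $B^*$-component has integral zero. Therefore
$$P=Y\oplus G\oplus\mathrm dG,\qquad\omega_P(G,\,Y\oplus G)=0.$$
Let $\operatorname{pr}$ be the projection onto $Y$. Let $h$ be the inverse of $\mathrm d$ on $\mathrm dG$, extended by zero on $Y\oplus G$.

**Step 3: solving (3).** The last three conditions in (3) say that $z=b+g$ with $g\in G$. Put $\gamma=y+g=z+\mathrm dt\,\beta$. Then
$$\mathcal Q(\gamma)=Q(z)+\mathrm dt\,\big(\dot z-DQ_z(\beta)\big).$$
So the differential equation holds for some constant $c\in B^*$ exactly when $h\mathcal Q(\gamma)=0$. This is the equation
$$g=h\big(\mathrm dt\,DQ_{b+g}(\beta)\big).$$
Every term on the right contains $\beta$. Recursion on the number of $\beta$'s gives a unique solution, and this solution is a series in $y$.

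Write $\gamma=I(y)$. Formula (4) says that $m=\operatorname{pr}\circ\mathcal Q\circ I$. Moreover,
$$\mathcal Q(I(y))\in m(y)+G,\qquad DI_y(v)\in v+G.\tag{5}$$

**Step 4: the axioms.** Put $e=\mathcal Q(\gamma)-DI_y(m(y))$. It lies in $G$ by (5). We have $D\mathcal Q_\gamma(\mathcal Q(\gamma))=0$. Differentiating $h\circ\mathcal Q\circ I=0$ gives $hD\mathcal Q_\gamma DI_y=0$. Hence
$$0=hD\mathcal Q_\gamma(e)=e+hDQ_\gamma(e).$$
The vector $e$ is a $0$-form, and $h$ kills $0$-forms. So every term of $hDQ_\gamma(e)$ contains $\beta$. If the coefficients of $e$ lie in $N^j$, they therefore lie in $N^{j+1}$. Since $N$ is nilpotent, $e=0$. It follows that
$$Dm_y(m(y))=\operatorname{pr}D\mathcal Q_\gamma\big(DI_y(m(y))\big)=\operatorname{pr}D\mathcal Q_\gamma(\mathcal Q(\gamma))=0.$$
Thus $m$ is an $A_\infty$-structure.

By (5) and the orthogonality in Step 2,
$$D(\mathcal H\circ I)_y(u)=\omega_P\big(DI_y(u),\mathcal Q(\gamma)\big)=\omega(u,m(y)).$$
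Thus $m$ is cyclic. Finally, if $\beta=0$, then $z=b$ and $c=0$, so $m(b)=Q(b)$. ∎

## 4. Weight zero and $A_\infty$-actions

Suppose that $X$ has weight zero. For points $q$ of $E$ and $\pi$ of $E^*$, we then have
$$Q(q+\pi)=Q(q)+DQ_q(\pi),\qquad H(q+\pi)=\omega(\pi,Q(q)).$$

Let $T:L\to M$ be any cyclic series of degree $0$ that vanishes on $B$, and let $R$ be its potential. Given $y=b+\mathrm dt\,\beta$, define $a$ and $p$ by recursion on the number of $\beta$'s:
$$a=T(b+p)_A,\qquad p=DQ_{a+b}(\beta)_{A^*}.\tag{6}$$
Put $q=a+b$ and $\ell=b+p$, and set
$$c=\big(T(\ell)-DQ_q(\beta)\big)_{B^*},\qquad m^T(y)=Q(q)_B+\mathrm dt\,c.$$

**Proposition 3.**

1. *If $T$ satisfies (RB), then $m^T$ is the structure of Theorem A.*
2. *For every $T$, the series $m^T$ is cyclic, with potential*
$$S(y)=\mathrm dt\,\big[\omega(\beta,Q(a+b))+R(b+p)-\omega(p,a)\big].\tag{7}$$
3. *For every $T$, we have $\omega(m^T(y),m^T(y))=2\,\mathrm dt\,H(\ell+T\ell)$.*

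*Proof.* Put $\pi=DQ_q(\beta)+c$. Then $q+\pi=\ell+T\ell$, and the path $z=q+t\pi$ solves (3). This proves part 1.

For part 2, let $\delta$ denote the derivative along a point of $Y$. By (1), (2) and (6),
$$\begin{aligned}
\delta\,\omega(\beta,Q(q))&=\omega(\delta\beta,Q(q))-\omega(\delta a,p)-\omega(\delta b,DQ_q\beta),\\
\delta R(\ell)&=\omega(\delta b,T\ell)+\omega(\delta p,a),\\
\delta\,\omega(p,a)&=\omega(\delta p,a)-\omega(\delta a,p).
\end{aligned}$$
Hence $\delta S=\mathrm dt\,[\omega(\delta\beta,Q(q))+\omega(\delta b,c)]=\omega(\delta y,m^T(y))$.

In part 3, the left side equals $2\,\mathrm dt\,\omega(c,Q(q))$. Substitute $c=\pi-DQ_q\beta$. We have $\omega(\pi,Q(q))=H(q+\pi)$, while
$$\omega(DQ_q\beta,Q(q))=\pm\,\omega\big(\beta,DQ_q(Q(q))\big)=0.\qquad∎$$

**Corollary 4.** *Let $A$ be any $A_\infty$-algebra with a cyclic homotopy relative Rota–Baxter operator $T:A^\vee[d]\to A$. Then (6) and (7) define a $d$-pre-CY structure on the kernel $B$ of any strict surjection of $A_\infty$-algebras $E\to A$. In particular, this applies to every $A_\infty$-bimodule over $A$.*

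*For a left $A_\infty$-module, the structure has only alternating operations. If the module is finite-dimensional and $d=0$, it is a cyclic homotopy double Lie algebra.*

*Proof.* Choose a linear splitting $E=A\oplus B$, take $X=E\ltimes E^\vee[d]$, and set $T(b+p)=T(p)$. The space $A^*$ annihilates the ideal $B$. So $H(b+p+Tp)=\omega(p,Q(Tp+b))$ can be computed in the quotient $A$. There it vanishes by Lemma 2, and Lemma 2 then gives (RB) in $X$.

For a module, take $E=A\ltimes B$. For a left module, (6) becomes
$$p=\sum Q_n(a,\dots,a,b,\beta,a,\dots,a),\qquad a=T(p).$$
Hence $a$ and $p$ are series in the block $(b,\beta)$, and (7) contains only alternating words. The last assertion is the correspondence in [QW] between such ("fine") structures and cyclic homotopy double Lie algebras. ∎

For a left module, put $\kappa=Q_2(b,\beta)$. The formula begins
$$\begin{aligned}
a&=T_1\kappa+T_2(\kappa,\kappa)+T_1\big(Q_3(T_1\kappa,b,\beta)+Q_3(b,\beta,T_1\kappa)\big)+\cdots,\\
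m(y)_B&=Q_1b+Q_2(a,b)+Q_3(a,a,b)+\cdots.
\end{aligned}$$
The terms containing $Q_{\ge3}$ are the corrections to the Qin–Wang formula.

## 5. Proof of Theorem B

Let $(B,Q^B)$ be an $A_\infty$-algebra.

**The cone.** Let $E=k[\theta]/(\theta^2)\otimes B$, where $|\theta|=-1$ and the first factor has differential $\partial\theta=1$. Put $A=\theta B$ and $X_{\rm cone}=E\ltimes E^\vee[d]$. Then
$$Q(a+b)_B=Q^B(b)+\partial a.$$
By (2), the point $p$ in (6) satisfies $\omega(x,p)=-\omega(\beta,\partial x)$ for all points $x$ of $A$. Since $\partial:A\to B$ is bijective, $y\mapsto b+p$ is a linear isomorphism $Y\to L$.

**The endomorphism algebra.** Let $A=\operatorname{End}(B)$ be the dg endomorphism algebra of the underlying complex, with structure $Q^A$. Write $a\cdot v$ for its suspended action on $B$. The left regular module defines an $A_\infty$-morphism $\rho:B\to A$, with
$$\rho(b)\cdot v=\sum_{n\ge2}Q^B_n(b,\dots,b,v).$$

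Form the dg algebra $A\ltimes B$, in which $B$ has zero product and zero right action. Pull its structure back along the invertible series $a+b\mapsto(a+\rho(b))+b$. This gives an $A_\infty$-structure on $E=A\oplus B$:
$$\begin{aligned}
Q(a+b)_B&=Q^B(b)+a\cdot b,\\
Q(a+b)_A&=Q^A(a+\rho(b))-D\rho_b\big(Q^B(b)+a\cdot b\big).
\end{aligned}\tag{8}$$
Both $A$ and $B$ are subalgebras.

Let $A^*\cong(B\otimes B^\vee)[d]$ be the span of the functionals $x\mapsto f(x(v))$ on $A$. Each operation in (8) is a finite sum of composites of its arguments and the operations of $B$. Fix all arguments except one $x\in A$, and apply an element of $A^*\oplus B^*$ to the output. The result is a finite sum of functionals of the same form. So $E^*=A^*\oplus B^*$ is a sub-bimodule of $E^\vee[d]$. Put $X_{\rm End}=E\ltimes E^*$.

Here the point $p$ in (6) satisfies $\omega(x,p)=-\omega(\beta,x\cdot b)$. Thus $p=\kappa(b,\beta)$, where $\kappa$ is the identification of $B\otimes B^*$ with $A^*$, up to suspension signs.

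**The bijections.** In both cases $p$ does not depend on $a$, and
$$\omega(\beta,Q(a+b))=\omega(\beta,Q^B(b))+\omega(p,a).$$
So (7) becomes
$$S=S_0+\mathrm dt\,R(b+p),\qquad S_0=\mathrm dt\,\omega(\beta,Q^B(b)).\tag{9}$$
The series $T$ vanishes on $B$ exactly when every word in $R$ has at least two $p$'s. A cyclic series on $Y$ restricts to $Q^B$ exactly when its potential is $S_0$ plus words with at least two $\beta$'s.

Consider the substitution $F\mapsto F(b+p(y))$, from functions on $L$ to functions on $Y$. For the cone it is bijective. For $X_{\rm End}$ it replaces each letter $p$ of a cyclic word by $b\beta$. It is therefore injective, and its image consists of the functions in which every $\beta$ is preceded by a $b$. Thus $T\mapsto m^T$ is injective in both cases, and in the second case its values are framed.

Conversely, let $m$ be a pre-CY structure, framed in the second case. Its potential has the form (9) for a unique function $R$.

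We check that $R$ is the potential of a series $T:L\to M$. We need each $R_n$, as a functional of one argument, to be a pairing with an element of $M$. For an argument in $B$ this holds because $B^*$ is the full dual. For an argument in $A^*$, note that each form in $S$, as a functional of one $\beta$, is evaluation at an element of $B$, because $S$ is the potential of $m$. For the cone, this element gives an element of $A$ through $\partial^{-1}$. For $X_{\rm End}$, it depends linearly on the preceding $b$, and so gives an element of $\operatorname{End}(B)$.

Hence $m=m^T$, by Proposition 3(2). By (2), the derivative of $\omega(m,m)$ along a point $u$ is
$$-2\,\omega\big(u,Dm_y(m(y))\big)=0,$$
so $\omega(m,m)=0$. By Proposition 3(3) and the injectivity of the substitution, $H(\ell+T\ell)=0$ for all $\ell$. Lemma 2 shows that $T$ satisfies (RB). ∎

## 6. The Qin–Wang theorem and nonzero weight

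For dg algebras, a strict Leibniz rule allows $T$ to be independent of $b$. Call a series $T:A^*\to A$ *right $B$-linear* if
$$T_n(p,\dots,p,Q_2(p,b))=Q_2(T_n(p,\dots,p),b)_A.$$
Without suspensions, this says $T_n(p_1,\dots,p_nb)=(T_n(p_1,\dots,p_n)\,b)_A$.

**Lemma 5.** *Let $X$ be an ambient dg algebra in which $E^*$ is an $E$-sub-bimodule. Let $T:A^*\to A$ be a cyclic, right $B$-linear series of degree $0$ with $H(p+Tp)=0$. Then $T(b+p):=T(p)$ is a Rota–Baxter operator along $B$.*

*Proof.* Put $a=Tp$. The function $H$ is at most cubic. Consider the cyclic words in $H(a+p+b)$ that contain $b$.

* Words without $p$ vanish, since $E$ is an isotropic subalgebra.
* The words $pb$ and $pbb$ vanish, since $B$ is a subalgebra orthogonal to $A^*$.
* The word $ppb$ vanishes, since $E^*$ is an isotropic bimodule.

The remaining terms are $\omega(p,Q_2(a,b))+\omega(p,Q_2(b,a))$. Right linearity, cyclicity of $T$ and cyclicity of $Q$ give, in turn,
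$$\omega(p,Q_2(a,b))=\sum_n\omega\big(p,T_n(p,\dots,p,Q_2(p,b))\big)=\omega(Q_2(p,b),a)=-\omega(p,Q_2(b,a)).$$
So $H(a+p+b)=H(a+p)=0$, and Lemma 2 applies. ∎

**Corollary 6.** *The Qin–Wang theorem holds without finiteness assumptions, and in every dimension $d$, with $\mathcal A^\vee[d]$ in place of $\mathcal A^\vee$.*

*Proof.* Use $X_{\rm End}$. Since $B$ is a dg algebra, so is $E$. Write $l_b$ for left multiplication by $b$. The mixed products in $E$ are
$$b\,x=l_bx,\qquad x\,b=(x\,l_b-l_{x(b)})+x(b)\qquad(x\in\operatorname{End}B).$$

Let $\Phi:\mathcal A\to\operatorname{End}(B)$ be the action, let $\Phi^*$ be its transpose, and put $T=\Phi\circ\mathcal T\circ\Phi^*$. This series is cyclic. The interactive-pair axiom gives $\Phi^*(pb)=\Phi^*(p)\blacktriangleleft b$, so (QW) implies that $T$ is right $B$-linear. Lemma 2, applied to $\mathcal A\ltimes\mathcal A^\vee[d]$, gives
$$H(p+Tp)=\omega\big(\Phi^*p,\,Q(\mathcal T\Phi^*p)\big)=0.$$

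Lemma 5 and Theorem A now give a pre-CY structure with
$$m(y)_B=Q^B(b)+T(\kappa(b,\beta))\cdot b.$$
This is the Qin–Wang formula, up to sign conventions. By (9), its potential is that of the trivial extension plus alternating words, so it is good and manageable.

If $\mathcal T$ is ultracyclic, each form $R_{n+1}$ is invariant under both $\mathfrak S_n$ and the cyclic group, hence under $\mathfrak S_{n+1}$. The structure is then special. ∎

### Nonzero weight

Let $E$ be a dg algebra and $J\subset E$ a dg ideal. Let $\operatorname{tr}:J\to k$ be a chain map that kills the graded commutators $[E,J]$ and pairs $E$ with $J$ without kernel. For $\mu\in k$, define
$$X_\mu=E\oplus\epsilon J,\qquad\epsilon\text{ central},\quad|\epsilon|=0,\quad\epsilon^2=\mu.$$
Give it the form induced by the trace $x+\epsilon j\mapsto\operatorname{tr}j$, and write $H_\mu$ for its potential.

A linear graph $\{Tp+\epsilon p\}$ is closed under multiplication exactly when
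$$T(p)T(q)+\mu\,pq=T\big(T(p)q+pT(q)\big).$$
For $\mu=\lambda^2/4$, this says that $T-\lambda/2$ is a Rota–Baxter operator of weight $\lambda$. Accordingly, we call a cyclic series with $H_{\lambda^2/4}(p+Tp)=0$ a *cyclic homotopy Rota–Baxter operator of weight $\lambda$*.

**Corollary 7.** *Let $\mathcal A$ be a finite-dimensional unital dg algebra with a nondegenerate trace, and let $T^0$ be a cyclic homotopy Rota–Baxter operator of weight $\lambda$ on it. Let $V$ be a direct summand of the left dg module $\mathcal A^r$. Then $T^0$ induces a $0$-pre-CY structure on $V\rtimes\operatorname{End}_{\mathcal A}(V)^{\rm op}$.*

*Proof.* Take $E=J=\operatorname{End}_{\mathcal A}(\mathcal A\oplus V)^{\rm op}$. This is a corner of a matrix algebra over $\mathcal A$, so it has a nondegenerate trace. Let $f$ and $e$ be the idempotents of the summands $\mathcal A$ and $V$. Then $fEf=\mathcal A$, and $B=Ee$ is the algebra in the statement. Set
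$$A=Ef,\qquad A^*=\epsilon fE,\qquad B^*=\epsilon eE,\qquad T(p)=T^0(pf).$$

The series $T$ is cyclic. It is right $B$-linear because both sides of the defining identity vanish. The map $z\mapsto zf$ is a trace-preserving dg algebra homomorphism $fX_\mu\to fX_\mu f$. Hence, for $\mu=\lambda^2/4$,
$$H_\mu(p+Tp)=H_\mu\big(pf+T^0(pf)\big)=0.$$
Apply Lemma 5 and Theorem A. ∎

Now let $B$ be any unital dg algebra. Embed it in $E=\operatorname{End}(B)$ by left multiplication, and let $J=B\otimes B^\vee$ be the ideal of finite-rank operators. Put
$$A=\{x:x(1)=0\},\qquad A^*=\epsilon B^\perp,\qquad B^*=\epsilon(1\otimes B^\vee).$$
These choices make $X_\mu$ an ambient algebra for $B$.

**Corollary 8.** *For any $\mu$, every cyclic, right $B$-linear series $T:A^*\to A$ of degree $0$ with $H_\mu(p+Tp)=0$ induces a $0$-pre-CY structure on $B$.*

*For ungraded $B$, every double quasi-Poisson bracket gives such a series, with $T=T_1$ and weight $1$. The induced structure has $m_3(u,f,v)=\pm(f\otimes1)\{\!\{u,v\}\!\}$.*

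*Proof.* The first statement follows from Lemma 5 and Theorem A.

For the second, write $u'\otimes u''=u\otimes1-1\otimes u$. A skew double bracket satisfying the Leibniz rule is quasi-Poisson [VdB, FH2] if its associated triple bracket is
$$\{\!\{u,v,w\}\!\}=\tfrac14\,w'u''\otimes u'v''\otimes v'w''.\tag{10}$$

The space $B^\perp\cong(B/k1)\otimes B^\vee$ is spanned by the operators
$$\chi(u,f):v\longmapsto f(v)u-f(vu)1.$$
Omitting $\epsilon$ from the notation, define $T\chi(u,f)(v)=(f\otimes1)\{\!\{u,v\}\!\}$. Then
$$\operatorname{tr}\big(T\chi(u,f)\,\chi(v,g)\big)=(f\otimes g)\{\!\{u,v\}\!\}.$$
So skew-symmetry gives cyclicity. Since $\chi(u,f)\,l_b=\chi(u,f(b\,\cdot))$, the Leibniz rule gives right $B$-linearity.

The equation $H_\mu(p+Tp)=0$ is equivalent to
$$\sum_{\rm cyc}\operatorname{tr}(Tp_1\,Tp_2\,p_3)+\mu\operatorname{tr}(p_1p_2p_3)=0.$$
For $p_1=\chi(u,f)$, $p_2=\chi(w,h)$ and $p_3=\chi(v,g)$, we have
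$$\begin{aligned}
\operatorname{tr}(Tp_1\,Tp_2\,p_3)&=-(f\otimes g\otimes h)\{\!\{u,\{\!\{v,w\}\!\}\}\!\}_L,\\
\operatorname{tr}(p_1p_2p_3)&=f(w'u'')\,g(u'v'')\,h(v'w'').
\end{aligned}$$
For $\mu=1/4$, the equation is therefore exactly (10).

Finally, $\mu$ enters (3) and (4) only through products of two elements of $\epsilon J$. Such terms contain at least two $\beta$'s. The part of $m(y)_B$ linear in $\beta$ is thus computed by (6), which gives the stated $m_3$. ∎

This recovers the existence theorem of [FH2]. We do not compare the higher coefficients with those given there.

## 7. Proof of Theorem C

### Cited facts

In the tensor formulation of [KTV, LV], a pre-CY structure on $V$ consists of operations
$$V^{\otimes n_1}\otimes\cdots\otimes V^{\otimes n_r}\to V^{\otimes r},\qquad r\ge1.$$
Each is drawn as a planar vertex with $r$ outputs and $n_i$ inputs between consecutive outputs. There is no operation with one output and no input. A homotopy double Poisson algebra is the case where the vertices are the differential, the product and the brackets. The brackets have alternating inputs and outputs.

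A morphism $F:V\to W$ has components of the same shapes, with inputs in $V$ and outputs in $W$ [KTV, LV]. For each cyclic arrangement of inputs and outputs, its defining equation equates two signed sums of planar trees:

* **(I)** one operation of $V$, each of whose outputs feeds its own $F$-vertex;
* **(II)** one operation of $W$, each of whose inputs is fed by its own $F$-vertex.

It is a quasi-isomorphism if its linear part $F^1$ is one. We use two results.

* **[LV]** If two pre-CY algebras are joined by a zigzag of quasi-isomorphisms, then there is a quasi-isomorphism in the above sense in each direction.
* **[Na]** The *partition rank* of a tensor in $U_1\otimes\cdots\otimes U_n$ is the least number of summands needed to write it, where each summand is a product of two tensors on complementary nonempty sets of factors. For $n\ge2$, a diagonal tensor with $s$ nonzero entries has partition rank $s$.

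### The example

For $n\ge2$ and $1\le j\le n$, let $U_{n,j}$ have a basis $u_{n,j,\alpha}$, where $1\le\alpha\le5^n$. Place $U_{n,j}$ in a single degree $\delta_{n,j}$. Choose these degrees pairwise distinct, with $\sum_j\delta_{n,j}=2-n$. This can be done inductively, by taking $n-1$ of them large and positive at each stage.

Put $U=\bigoplus U_{n,j}$ and $W=kw\oplus U$, with $|w|=0$. Give $W$ the zero differential and the zero product. Define
$$\Delta_n=\sum_{\alpha=1}^{5^n}u_{n,1,\alpha}\otimes\cdots\otimes u_{n,n,\alpha},\qquad\rho_n=\sum_{\sigma\in\mathfrak S_n}\operatorname{sgn}(\sigma)\,\sigma\Delta_n.$$
Set $\{\!\{w,\dots,w\}\!\}_n=\rho_n$, and let every bracket with an argument in $U$ vanish.

The brackets are skew-symmetric and have degree $2-n$. All their composites vanish. So $W$ is a locally finite-dimensional homotopy double Poisson algebra.

It comes from the Qin–Wang construction. Take $\mathcal A=U$ with zero product, acting by $u\rhd w=u$ and $u\rhd U=0$, and let $W$ act on $\mathcal A$ by zero. Let $\mathcal T_{n-1}$ be contraction with $\pm\rho_n$. These operators are ultracyclic, and every term of the Rota–Baxter identity and of (QW) vanishes.

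### The obstruction

Suppose that $F:V\to W$ is a quasi-isomorphism, and that the operations of $V$ have at most $r_0$ outputs. Choose a cocycle $v\in V$ with $F^1(v)=w$.

Take the morphism equation with $n$ inputs and $n$ outputs in alternating order. Put $v$ in every input, and project the $j$-th output to $U_{n,j}$. Each $U_{n,j}$ lies in one degree, so Koszul signs only multiply the summands below by scalars.

**The sum (II).** The outputs of the $r$-th bracket lie in $\bigoplus_jU_{r,j}$, so only $r=n$ survives the projection. This bracket uses all $n$ external outputs. Every $F$-vertex is therefore $F^1$. So the sum is a nonzero multiple of $\Delta_n$, and it has partition rank $5^n$.

**The sum (I).** The inputs of the central vertex are external, so no two of them are adjacent. If this vertex has one output, it is the differential, which kills $v$.

Otherwise it has between $2$ and $r_0$ outputs, with at most one input between consecutive outputs. There are finitely many such operations. So there is a constant $C$, independent of $n$, such that the value of each of them on copies of $v$ is a sum of at most $C$ homogeneous pure tensors.

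Each pure tensor contributes a product of the outputs of at least two $F$-vertices. Each of those vertices has at least one output. Hence every tree contributes a tensor of partition rank at most $C$.

A tree is determined by how it cuts the $2n$ external legs into consecutive arcs. Each arc is either a direct input of the central vertex or the set of external legs of one $F$-vertex. So there are at most $4^n$ trees.

Comparing the two sums gives $5^n\le C\,4^n$ for every $n\ge2$, which is impossible. By the cited result of [LV], no zigzag of quasi-isomorphisms joins $V$ to $W$ either. A dg double Poisson algebra is a special case with $r_0=2$. ∎

The example has infinite total dimension. This argument does not decide whether one of finite total dimension exists.
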